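# The zeros of Paley–Wiener point evaluation extremals: exact summation, divergence, and the monotonicity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko, Ortega-Cerdà and Seip proved that for $1<p<\infty$ the zeros of the point evaluation extremal in $PW^p$ have a Poincaré asymptotic expansion. We prove that for every $0<p<\infty$, each zero equals the Borel sum of such an expansion. The series converges if and only if $2/p$ is an integer, and otherwise we find the exact asymptotics of its coefficients. The proofs rest on a description of the extremal by a conformal map onto an explicit domain. This description also proves the monotonicity conjecture of Brevig, Chirre, Ortega-Cerdà and Seip.

## 1. Introduction

For $0<p<\infty$, let $PW^p$ be the space of entire functions of exponential type at most $\pi$ that lie in $L^p(\mathbb R)$. An *extremal* is a minimizer in
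$$\frac1{\mathscr C_p}=\min\{\|f\|_p^p:\ f\in PW^p,\ f(0)=1\}.$$
We denote its positive zeros by $\tau_1,\tau_2,\dots$ and put
$$\tau_0=0,\qquad \gamma=\frac1p-\frac12,\qquad \gamma_+=\max(\gamma,0),\qquad c_n=n+\gamma .$$

### Previous results

* For $1<p<\infty$, Bondarenko, Ortega-Cerdà and Seip [3, Theorem 1.1] proved that $\tau_n=c_n+\sum_{k<M}a_kc_n^{-2k-1}+O_M(c_n^{-2M-1})$ for each fixed $M$. Their theorem does not address the size or signs of the $a_k$, convergence, or whether the series determines $\tau_n$.
* For $p=1$, Bondarenko, Ortega-Cerdà, Radchenko and Seip [2, Theorem 1.2] proved that the series converges to $\tau_n$, has $a_k\le0$, and has radius of convergence $2$ in the variable $1/c_n$.
* Brevig, Chirre, Ortega-Cerdà and Seip [1] showed that the zeros are real for all $p$ and simple for $p\ge1/2$. They also obtained separation bounds, such as $\tau_{n+1}-\tau_n\ge3/5$ for $p>2$.
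* The *monotonicity conjecture* of [1] states that $\mathscr C_p/p$ is strictly decreasing. It was known that $\mathscr C_{kp}\le k\mathscr C_p$ for positive integers $k$, and that $\mathscr C_p<p/2$ for $p>2$ [1]. See [4] for further bounds.

The authors of [3] announce a forthcoming paper that treats $0<p<1$ and proves uniqueness of the extremal there. I have not seen that paper. Uniqueness is proved below because it is needed, but I claim no priority for it.

### New results

**Theorem 1.** *Let $0<p<\infty$. The extremal $\varphi_p$ is unique and even, and its zeros are simple. There are real numbers $a_k=a_k(p)$ with the following properties.*

**(a) Uniform expansion.** *There is a constant $C_p$ such that, for all $n\ge1$ and all $M\ge0$,*
$$\Big|\tau_n-c_n-\sum_{k<M}\frac{a_k}{c_n^{2k+1}}\Big|\le C_p\frac{(2M)!}{(2\pi c_n)^{2M+1}} .$$
*In particular, the choice $M=\lfloor\pi c_n\rfloor$ gives an error $O(n^{-1/2}e^{-2\pi n})$.*

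**(b) Divergence.** *As $k\to\infty$,*
$$a_k=(-1)^k\frac{(2k)!}{(2\pi)^{2k+1}}\left(\frac{2p\sin(2\pi/p)}{\pi^2(p+2)}+o(1)\right).$$
*Thus the series diverges for every $n$ if $2/p$ is not an integer.*

**(c) Convergence.** *If $2/p$ is an integer, then $\tau_n=c_n+\sum_{k\ge0}a_kc_n^{-2k-1}$ for every $n\ge1$. If also $p\ne2$, then $a_k=-\int x^{2k}d\mu(x)$ for a finite positive measure $\mu$ with support $[-\gamma,\gamma]$. Hence $a_k<0$, and the radius of convergence in $1/c_n$ is exactly $1/\gamma$.*

**(d) Exact summation.** *For every $p$, the function $B(r)=\sum_k a_kr^{2k}/(2k)!$ extends holomorphically to $|\operatorname{Im}r|<2\pi$, and*
$$\tau_n=c_n+\int_0^\infty e^{-c_nr}B(r)\,dr\qquad\text{for every }n\ge1 .$$
*The integral converges absolutely.*

**(e) Enveloping.** *If $p>2$, then $(-1)^ka_k>0$ for all $k$. For all $n\ge1$ and $M\ge0$, the remainder in (a) equals $\vartheta a_Mc_n^{-2M-1}$ for some $\vartheta\in(0,1)$.*

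**Theorem 2.** *For all $n\ge0$, we have $\tau_{n+1}-\tau_n>1$ if $p<2$, and $\tau_{n+1}-\tau_n<1$ if $p>2$. Hence, for $p\neq2$ and $n\ge 1$, the zero $\tau_n$ lies strictly between $n$ and $n+\frac1p-\frac12$.*

**Theorem 3.** *The function $p\mapsto\mathscr C_p/p$ is strictly decreasing on $(0,\infty)$.*

All three theorems come from one geometric fact. Let $\mathbb H$ be the upper half-plane, and write $w=u+iv$. Put
$$K=\{w:\ |u|<\pi/2,\ v\le\log\cos u\},\qquad u_n=\pi+\pi pn,\qquad K_n=u_n+K,$$
$$D=\mathbb C\setminus\bigcup_{n\ge0}\big((u_n+K)\cup(-u_n+K)\big),\qquad D_0=\mathbb C\setminus\bigcup_{n\in\mathbb Z}K_n .$$
Both $D$ and $D_0$ contain $\mathbb H$, and both contain the upward vertical ray from each of their points. In particular they are connected.

**Theorem 4.** *There is a conformal map $W$ of $\mathbb H$ onto $D$, with $W(-\bar z)=-\overline{W(z)}$ and $W(iy)\sim i\pi py$ as $y\to\infty$, such that*
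$$\big(e^{iW(z)}\big)'=\frac{-i}{\pi\mathscr C_p\,z^2\varphi_p(z)^p}.$$

We obtain the zeros by comparing $W$ with an explicit map onto the periodic domain $D_0$. The two halves of $D$ belong to the same periodic pattern exactly when $2/p$ is an integer. This is the source of the dichotomy between (b) and (c).

Several classical ideas are used. Lemma 6 follows the usual derivation of a differential equation for the Cauchy transform of a semiclassical weight. The domain $D$ is analogous to the comb domains of Chebyshev-type problems [6]. Section 5 uses the Cauchy–Heine transform [7], and Section 7 uses Alexandrov's reflection method.

We use the maximum principle in Lindelöf's form: on a subdomain of a half-plane, a subharmonic function that is bounded above and has $\limsup\le0$ at every finite boundary point is nonpositive. Constants may depend on $p$.

## 2. A differential equation

We quote three facts from [1, §1 and Lemmas 2.3, 3.1, 3.2]. They hold for all $0<p<\infty$.

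* **(F1)** Extremals exist. Each is real on $\mathbb R$, has type exactly $\pi$, and has only real zeros.
* **(F2)** If $\tau$ is a zero of an extremal $\varphi$, then $\int_{\mathbb R}|\varphi(x)|^p\frac{x}{x-\tau}\,dx=0$.
* **(F3)** If an extremal has a zero of multiplicity $k\ge2$, then $kp\le1$.

Let $\varphi$ be any extremal. By translation invariance, $|\varphi|\le1$ on $\mathbb R$, so $\varphi'(0)=0$. Let $\log\varphi$ be the branch in $\mathbb H$ that vanishes at $0$.

The standard theory of the Cartwright class [5, Lectures 16–17] gives the following. There are infinitely many zeros on each half-axis, and $O(R)$ zeros in $[-R,R]$. Moreover,
$$L(z):=\frac{\varphi'(z)}{\varphi(z)}=\sum_\tau\Big(\frac1{z-\tau}+\frac1\tau\Big),\qquad \log\varphi(z)=-i\pi z+o(|z|),\tag{2.1}$$
the second relation holding as $z\to\infty$ nontangentially in $\mathbb H$.

**Lemma 5.** *All zeros of $\varphi$ are simple.*

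*Proof.* Suppose $\tau=1/\lambda_0$ has multiplicity $k\ge2$, so that $kp\le1$. The function $\omega(x)=|\varphi(x)|^p|1-\lambda_0x|^{-kp}$ is smooth and positive near $\tau$. Put
$$G(\lambda)=\int\omega(x)|1-\lambda x|^{kp}dx .$$
This function is smooth near $\lambda_0$. To see this, insert a smooth cutoff at $\tau$. In the part near $\tau$, substitute $x=x'+1/\lambda$. In the other part, differentiate under the integral sign.

Put $A_1=|1-(\lambda_0+(k-1)\varepsilon)x|^{kp}$ and $A_2=|1-(\lambda_0-\varepsilon)x|^{kp}$. Moving the $k$ zeros at $\tau$ produces a competitor $f$ with $|f|^p=\omega A_1^{1/k}A_2^{1-1/k}$, so $\|f\|_p^p\ge G(\lambda_0)$. By the arithmetic–geometric mean inequality,
$$\delta_\varepsilon:=\tfrac1kA_1+\big(1-\tfrac1k\big)A_2-A_1^{1/k}A_2^{1-1/k}\ge0 .$$
Also,
$$\int\omega\,\delta_\varepsilon\le\tfrac1kG(\lambda_0+(k-1)\varepsilon)+\big(1-\tfrac1k\big)G(\lambda_0-\varepsilon)-G(\lambda_0)=O(\varepsilon^2).$$
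For $x\neq\tau$ we have $\delta_\varepsilon/\varepsilon^2\to\frac12(k-1)k^2p^2x^2|1-\lambda_0x|^{kp-2}$. By Fatou's lemma this limit is integrable against $\omega$. That is impossible, since $kp-2\le-1$. ∎

Let $\rho=\mathscr C_p|\varphi|^p$, which is a probability density. For $z\in\mathbb H$ define
$$S(z)=\int\frac{\rho(x)}{x-z}\,dx,\qquad m(z)=z+z^2S(z)=\int\frac{xz}{x-z}\,\rho(x)\,dx .$$
Since $\frac{xz}{x-z}=\frac{x^2}{x-z}-x$, we have $\operatorname{Im}m>0$ in $\mathbb H$.

The density $\rho$ is locally Hölder continuous, and it is real-analytic away from the zeros. Hence $m$ extends continuously to $\mathbb R$, and analytically across $\mathbb R$ away from the zeros. We have
$$\operatorname{Im}m(x)=\pi x^2\rho(x),\qquad m(z)=z+O(z^2)\quad(z\to0).\tag{2.2}$$

**Lemma 6.** *In $\mathbb H$ we have $m'=(2/z+pL)\,m-1$.*

*Proof.* We first check that
$$\sum_\tau\frac1{|\tau|}\int\frac{\rho(x)}{|x-\tau|}\,dx<\infty .\tag{2.3}$$
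The sums $\sum_{R\le|\tau|\le4R}1/|\tau|$ are bounded uniformly in $R$. Splitting at $|\tau|=|x|/2$ and $|\tau|=2|x|$ therefore shows that $\sum_{|x-\tau|\ge1}|\tau|^{-1}|x-\tau|^{-1}$ is bounded in $x$.

For the remaining part, Cauchy's estimate and subharmonicity give
$$\int_{|x-\tau|\le1}\frac{|\varphi(x)|^p}{|x-\tau|}\,dx\le\frac2p\max_{|x-\tau|\le1}|\varphi'(x)|^p\le C\iint_{|z-\tau|<3}|\varphi|^p .$$
The sum of these terms with weights $1/|\tau|$ is at most $C\iint_{|\operatorname{Im}z|<3}|\varphi|^p$. This is finite by the Plancherel–Pólya theorem [5, Lecture 7], and (2.3) follows.

By (F2), $\int\rho(x)(x-\tau)^{-1}dx=-1/\tau$. Also, $\rho$ is bounded and locally absolutely continuous, with $\rho'=pL\rho$. We integrate by parts and use (2.3) to interchange sum and integral:
$$\begin{aligned}S'(z)-pL(z)S(z)&=p\int\rho(x)\frac{L(x)-L(z)}{x-z}\,dx=-p\sum_\tau\frac1{z-\tau}\int\frac{\rho(x)}{x-\tau}\,dx\\&=p\sum_\tau\frac1{\tau(z-\tau)}=\frac{pL(z)}z .\end{aligned}$$
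Substituting $S=(m-z)/z^2$ gives the lemma. ∎

## 3. The conformal map: Theorem 4 and uniqueness

Using principal values for the first two logarithms, define
$$W(z)=-i\Big[\log\frac{m(z)}i-2\log\frac zi-p\log\varphi(z)-\log(\pi\mathscr C_p)\Big].$$
Then
$$\operatorname{Re}W=\frac\pi2+\arg m-2\arg z-p\arg\varphi,\qquad 0<\arg m<\pi .\tag{3.1}$$
Lemma 6 gives
$$W'=\frac im,\qquad (e^{iW})'=\frac{-i}{\pi\mathscr C_pz^2\varphi^p}.\tag{3.2}$$
In particular $\operatorname{Re}W'>0$. Integration along segments shows that $W$ is univalent in $\mathbb H$.

To identify the image, we introduce the open arcs
$$\Gamma_n=\{w\in\partial K_n:\ |u-u_n|<\tfrac\pi2\min(1,p)\},\qquad n\in\mathbb Z .$$
The arc $\Gamma_n$ is disjoint from $K_j$ for $j\ne n$.

**Step 1: between the zeros.** On $I_n=(\tau_n,\tau_{n+1})$, $n\ge0$, we have $\arg\varphi=-\pi n$. Put $s=-\operatorname{Re}m/\operatorname{Im}m$, so that $m/i=(1+is)\operatorname{Im}m$. By (2.2) and (3.2),
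$$W(x)=u_n-i\log(1+is(x)),\qquad s'(x)=\frac1{\operatorname{Im}m(x)}>0\qquad(x\in I_n).\tag{3.3}$$
The curve
$$s\mapsto-i\log(1+is)=\arctan s-\tfrac i2\log(1+s^2)$$
traces $\partial K$ from left to right. Thus $W$ maps $I_n$ injectively into $\partial K_n$. The same formula holds on the corresponding interval of the negative half-axis, with $-u_n$ in place of $u_n$.

**Step 2: the endpoints.** Near a zero $\tau$, the derivative $(e^{iW})'$ is $(z-\tau)^{-p}$ times a nonvanishing analytic function. At $0$ it has a double pole.

At $0$, and at every zero when $p\ge1$, it follows that $|e^{iW}|\to\infty$. Thus $\operatorname{Im}W\to-\infty$ at these points, and $|s|\to\infty$ along the adjacent intervals.

If $p<1$, then $e^{iW}$ has a finite limit at each zero. The limit has modulus at least $1$ by (3.3), so $W$ is continuous there. Consequently $W(\tau_n)$ is the unique point of $\partial K_{n-1}\cap\partial K_n$, and similarly on the negative half-axis.

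In both cases, $W(I_n)=\Gamma_n$ for $n\ge1$. Also $W(I_0)\supset\Gamma_0$, with equality if $p\geq 1$. The finite boundary values of $W$ on $\mathbb R$ make up exactly $\partial D$.

**Step 3: infinity.** Both $m$ and $-1/m$ map $\mathbb H$ into itself, so both are $O(|z|)$ nontangentially. Hence (2.1) and Cauchy's estimate give
$$W(z)/z\to\pi p,\qquad W'(z)\to\pi p\qquad\text{nontangentially.}\tag{3.4}$$
We claim that
$$|\operatorname{Re}W(z)|+\max(\operatorname{Im}W(z),0)\to\infty\qquad\text{as }z=x+iy\to\infty\text{ in }\mathbb H .\tag{3.5}$$
For $|x|\le y$ this follows from (3.4). For $|x|\ge y$ with $y\to\infty$, it follows from (3.4) because $\operatorname{Re}W$ increases with $x$.

Finally, suppose $y\le y_0$ and $x\to+\infty$. We have
$$-\partial_x\arg\varphi=\sum_\tau \frac{y}{(x-\tau)^2+y^2}.$$
Each zero in $[0,x-y_0]$ contributes at least $\pi/4$ to the integral of this expression over $[0,x]$. So $\operatorname{Re}W\to+\infty$ by (3.1). The case $x\to-\infty$ is the same, and (3.5) is proved.

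The boundary of $W(\mathbb H)$ consists of the finite cluster values of $W$ on $\mathbb R\cup\{\infty\}$, so it equals $\partial D$. Thus $W(\mathbb H)$ is a component of $\mathbb C\setminus\partial D$. It meets $\mathbb H\subset D$, and therefore $W(\mathbb H)=D$.

**Step 4: uniqueness.** Let $W_1,W_2$ come from two extremals. Then $\alpha=W_2^{-1}\circ W_1$ is an automorphism of $\mathbb H$.

We have $\operatorname{Im}W_1(iy)\to+\infty$ as $y\to\infty$, whereas $\operatorname{Im}W_2$ is bounded above on bounded sets. Hence $\alpha(\infty)=\infty$.

By (2.2) and (3.1), $\operatorname{Re}W_1(iy)\to0$ as $y\downarrow0$, whereas $\liminf|\operatorname{Re}W_2|\ge\pi/2$ at each nonzero real point. Hence $\alpha(0)=0$.

Now (3.4) shows that $\alpha$ is the identity, and (3.2) shows that the two extremals coincide. Since $\varphi(-z)$ is also extremal, $\varphi$ is even. This gives $W(-\bar z)=-\overline{W(z)}$ and proves Theorem 4. ∎

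We record three properties of $Z=W^{-1}:D\to\mathbb H$.

* **(Z1)** We have $Z(-\bar w)=-\overline{Z(w)}$, and $\operatorname{Re}Z(w)$ has the sign of $u$.
* **(Z2)** On $\mathbb H\subset D$ we have $\operatorname{Im}Z(w)\ge v/(\pi p)$. Both $Z(w)/w$ and $Z'(w)$ tend to $1/(\pi p)$ as $w\to\infty$ nontangentially in $\mathbb H$.
* **(Z3)** If $w$ leaves every compact subset of $D$, with $u$ bounded and $v$ bounded above, then $Z(w)$ stays bounded and $\operatorname{Im}Z(w)\to0$.

Property (Z1) follows from symmetry and $\operatorname{Re}W'>0$. Property (Z2) follows from the Nevanlinna representation of $Z|_{\mathbb H}$, since $Z(iv)\sim iv/(\pi p)$. Property (Z3) follows from (3.5).

## 4. The periodic model

Let $b=\Gamma(1+p)/\Gamma(1+p/2)^2$. The classical formula for the Fourier coefficients of $|1-e^{i\theta}|^p$ gives, for $|q|<1$,
$$E(q):=\frac1{2\pi b}\int_0^{2\pi}\frac{e^{i\theta}+q}{e^{i\theta}-q}\,|1-e^{i\theta}|^p\,d\theta=1+2\sum_{k\ge1}\frac{(-p/2)_k}{(1+p/2)_k}\,q^k .$$
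Here $(a)_k$ is the rising factorial. The function $E$ is continuous on the closed disc and analytic across the circle away from $1$. We have $\operatorname{Re}E>0$ inside the disc and $\operatorname{Re}E=|1-q|^p/b$ on the circle. Comparing coefficients gives
$$(1+q)E+\tfrac2p\,q(1-q)E'=1-q .\tag{4.1}$$

For $\zeta=\xi+i\eta\in\mathbb H$, put $q=e^{2\pi i(\zeta-\gamma)}$ and
$$W_0(\zeta)=\pi p\zeta-i\log b-i\Lambda(q),\tag{4.2}$$
where
$$\Lambda(q)=\log E(q)-p\log(1-q)=\frac{p^2}{p+2}\,q+O(q^2).$$
By (4.1),
$$W_0'=\frac{\pi p}{E(q)},\qquad (e^{iW_0})'=i\pi pb\,e^{i\pi p\zeta}(1-q)^{-p}.\tag{4.3}$$
So $\operatorname{Re}W_0'>0$, and $W_0$ is univalent.

For $c_n<\xi<c_{n+1}$ we have $\arg(1-q)=\pi(\xi-c_n-\frac12)$. Therefore, on this interval,
$$W_0(\xi)=u_n-i\log(1+i\sigma),\qquad \sigma=\frac{\operatorname{Im}E}{\operatorname{Re}E},\qquad \frac{d\sigma}{d\xi}=\frac{\pi p}{\operatorname{Re}E}>0 .$$
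By (4.3), Step 2 of Section 3 applies at the points $c_n$.

The difference $W_0-\pi p\zeta$ is $1$-periodic, has bounded real part, and is bounded on each half-plane $\eta\ge\varepsilon>0$. So the analogue of (3.5) holds. As before, we conclude that *$W_0$ maps $\mathbb H$ conformally onto $D_0$, and maps $(c_n,c_{n+1})$ onto $\Gamma_n$.*

On the lines $\xi\in\gamma+\frac12\mathbb Z$, the number $q$ is real, so $\operatorname{Re}W_0=\pi p\xi$. Since $\operatorname{Re}W_0$ increases with $\xi$, the half-strips between these lines are mapped onto the corresponding vertical slices of $D_0$. We also have
$$\operatorname{Im}E(q)<0\quad\text{and}\quad\operatorname{Re}W_0(\zeta)>\pi p\xi\qquad\text{for }\gamma<\xi<\gamma+\tfrac12 .\tag{4.4}$$
Indeed, $\sigma$ is increasing and vanishes at $\gamma+\frac12$, so $\operatorname{Im}E<0$ on the open upper semicircle. Since $\operatorname{Im}E=0$ on $[-1,1]$, the maximum principle gives the first inequality. It follows that $\partial_\eta\operatorname{Re}W_0=-\operatorname{Im}W_0'<0$. As $\operatorname{Re}W_0\to\pi p\xi$ when $\eta\to\infty$, the second inequality follows.

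## 5. Proof of Theorem 1

Define
$$t=Z\circ W_0$$
wherever $W_0(\zeta)\in D$. This function is univalent and takes values in $\mathbb H$. Since $D$ contains both $\mathbb H$ and $D_0\cap\{u\ge0\}$, the function $t$ is defined on a half-plane $\eta>R$ and on the connected set
$$\Omega=\{\zeta\in\mathbb H:\ \operatorname{Re}W_0(\zeta)>\pi p\gamma_+\}.$$

If $p\le2$, then $\Omega$ is the quadrant $\xi>\gamma$, $\eta>0$. If $p>2$, then (4.4) shows that $\Omega$ contains $\{\xi\ge0,\ \eta>0\}$. In both cases $\Omega$ contains an upper half-neighbourhood of every real point $\xi>\gamma$. For $p>2$ and $\gamma<\xi\le0$, this holds because $W_0(\xi)\in\Gamma_0\subset\{u>0\}$.

**Lemma 7.** *The rule $t(\bar\zeta)=\overline{t(\zeta)}$ continues $t$ analytically across $(\gamma,\infty)$. The extension is univalent on each of the half-planes $\xi>\gamma_+$, $\eta>R$ and $\eta<-R$. Moreover,*
$$t(c_n)=\tau_n\qquad(n\ge1),$$
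*and $t$ maps $(c_0,c_1)$ into $(0,\tau_1)$, and onto it if $p\ge1$.*

*Proof.* Let $\zeta$ tend to a point of $(\gamma,\infty)$. Then $W_0(\zeta)$ either tends to a point of $\partial D$, or has bounded real part and imaginary part tending to $-\infty$. By (Z3), $\operatorname{Im}t\to0$.

The reflection principle therefore applies along the whole ray, including the points $c_n$. Since $\operatorname{Im}t>0$ above the ray, we have $t'>0$ on it. Univalence follows.

For $n\ge1$, the maps $W_0$ and $W$ send $(c_n,c_{n+1})$ and $I_n$ onto the same arc $\Gamma_n$, and they are locally conformal across these intervals. So $t$ maps $(c_n,c_{n+1})$ increasingly onto $I_n$. The last assertion follows in the same way from the description of $W(I_0)$ in Step 2. ∎

**Lemma 8.** *Uniformly for $|\xi|\le1$, as $\eta\to+\infty$,*
$$t(\zeta)+t(-\zeta)=(\kappa+o(1))\,e^{2\pi i\zeta},\qquad \kappa=\frac{2p\sin(2\pi/p)}{\pi(p+2)} .$$
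*If $2/p$ is an integer, then $t(\zeta)+t(-\zeta)\equiv0$.*

*Proof.* By (Z1), $-t(-\zeta)=Z(\widetilde W_0(\zeta))$, where $\widetilde W_0(\zeta)=-\overline{W_0(-\bar\zeta)}$. The function $\widetilde W_0$ is given by (4.2) with $q$ replaced by $\tilde q=e^{2\pi i(\zeta+\gamma)}$.

If $2\gamma=2/p-1$ is an integer, then $\tilde q=q$, which proves the last assertion. In general,
$$W_0-\widetilde W_0=-\frac{ip^2}{p+2}(q-\tilde q)+O(e^{-4\pi\eta})=\frac{2p^2\sin(2\pi/p)}{p+2}\,e^{2\pi i\zeta}+O(e^{-4\pi\eta}).$$
By (Z2), $Z'=1/(\pi p)+o(1)$ on the segment joining $W_0(\zeta)$ to $\widetilde W_0(\zeta)$. ∎

Put $j(y)=t(iy)+t(-iy)=2\operatorname{Re}t(iy)$. This function is real and even. By Lemma 8 and Cauchy's estimate, as $y\to+\infty$,
$$j(y)=(\kappa+o(1))e^{-2\pi y},\qquad j'(y)=O(e^{-2\pi y}).\tag{5.1}$$

**Lemma 9.** *Let $R_1=R+\gamma_++2$. There are real numbers $d_k=O((2R_1)^{2k})$ such that*
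$$t(\zeta)=\zeta+\sum_{k\ge0}\frac{d_k}{\zeta^{2k+1}}+\frac1\pi\int_{R_1}^\infty\frac{\zeta\,j(y)}{\zeta^2+y^2}\,dy\qquad(\xi>0,\ |\zeta|>R_1).\tag{5.2}$$
*Moreover, $t(\zeta)-\zeta$ is bounded for $\xi\ge0$, $|\zeta|\ge2R_1$.*

*Proof.* For $|\zeta|>R_1$, let $T(\zeta)=t(\zeta)$ if $\xi>0$, and $T(\zeta)=-t(-\zeta)$ if $\xi<0$. The last term of (5.2) is the Cauchy integral
$$P(\zeta)=\frac1{2\pi}\int_{|y|>R_1}\frac{j(y)}{\zeta-iy}\,dy .$$
Both $T$ and $P$ are odd, and both jump by $j(y)$ at $iy$. By Morera's theorem, $T-P$ is holomorphic in $|\zeta|>R_1$.

By (5.1), $P$ is bounded for $|\zeta|\ge2R_1$. Koebe's growth theorem, applied in the three half-planes of Lemma 7, shows that $T$ grows at most polynomially. Hence $T-P$ has at most a pole at infinity.

By (Z2) and (4.2), $t(\zeta)/\zeta\to1$ along the ray $\arg\zeta=\pi/4$. Since $T-P$ is odd and real on the real axis, its Laurent series has the stated form. ∎

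Define
$$a_k=d_k+\frac{(-1)^k}\pi\int_{R_1}^\infty y^{2k}j(y)\,dy .\tag{5.3}$$

**Proof of (b).** Combine (5.1), (5.3), the bound on $d_k$, and $\int_0^\infty y^{2k}e^{-2\pi y}dy=(2k)!/(2\pi)^{2k+1}$.

**Proof of (a).** Suppose first that $c=c_n\ge4R_1$. Insert into (5.2) the identity
$$\frac c{c^2+y^2}=\sum_{k<M}\frac{(-1)^ky^{2k}}{c^{2k+1}}+\frac{(-1)^My^{2M}}{c^{2M+1}(1+y^2/c^2)} .\tag{5.4}$$
By (5.1), the remainder in (a) is at most
$$Cc^{-2M-1}\Big((2R_1)^{2M}+\frac{(2M)!}{(2\pi)^{2M+1}}\Big),$$
with $C$ independent of $M$ and $n$. The second term dominates the first up to a constant, which gives the required bound.

For each of the finitely many remaining $n$, put $\varepsilon_k=(2k)!/(2\pi c_n)^{2k+1}$. By (b), the remainder is $O(1+\sum_{k<M}\varepsilon_k)$. This is $O(\varepsilon_M)$, because $\varepsilon_{k+1}/\varepsilon_k\to\infty$.

**Proof of (c).** Let $\ell=2/p$ be an integer. Then $-u_n=u_{-\ell-n}$, so $D_0\subset D$, and $t$ maps all of $\mathbb H$ into $\mathbb H$. By Lemmas 7–9, $t$ is odd and holomorphic off $[-\gamma,\gamma]$, and $t(\zeta)=\zeta+O(1/\zeta)$. Its Nevanlinna representation is therefore
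$$t(\zeta)=\zeta-\int_{[-\gamma,\gamma]}\frac{d\mu(x)}{\zeta-x},$$
where $\mu$ is finite, nonnegative and even. Expanding at $\zeta=c_n>\gamma$ gives the convergent series.

If $\ell\ge2$, the intervals $(c_n,c_{n+1})$ with $-\ell<n<0$ fill $[-\gamma,\gamma]$ up to a finite set. On these intervals $W_0(\xi)\in\Gamma_n\subset D$, so $\operatorname{Im}t(\xi+i0)>0$. Hence $\mu$ has support $[-\gamma,\gamma]$.

**Proof of (d).** By (5.3),
$$B(r)=\sum_k\frac{d_kr^{2k}}{(2k)!}+\frac1\pi\int_{R_1}^\infty\cos(ry)\,j(y)\,dy .$$
This function is holomorphic for $|\operatorname{Im}r|<2\pi$, and it is $O(e^{2R_1r})$ for $r\ge0$. By (5.2), its Laplace transform equals $t(\zeta)-\zeta$ for $\xi>2R_1$.

Fix $\beta$ with $\gamma_+<\beta<c_1$. The function $f(\zeta)=t(\zeta)-\zeta-a_0/\zeta$ is holomorphic for $\xi>\gamma_+$. It is $O(|\zeta|^{-2})$ for $\xi\ge\beta$. This follows from (5.2), together with
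$$\frac\zeta{\zeta^2+y^2}-\frac1\zeta=-\frac{y^2}{\zeta(\zeta^2+y^2)},\qquad|\zeta^2+y^2|\ge\xi|\zeta| .$$
We may therefore move the contour in the Laplace inversion formula to the line $\xi=\beta$. This gives $B(r)-a_0=O(e^{\beta r})$.

So the Laplace integral of $B$ converges absolutely for $\xi>\beta$, and it equals $t(\zeta)-\zeta$ there by analytic continuation. Now take $\zeta=c_n$.

**Proof of (e).** Let $p>2$, so that $\gamma<0$. By the description of $\Omega$ and Lemma 7, $t$ is holomorphic near the closed right half-plane. By Lemma 9, $t(\zeta)-\zeta$ is bounded there. By (Z1), $j(y)>0$ for $y\ne0$.

Since $t$ is real on the positive axis, the Poisson formula for $\operatorname{Re}(t(\zeta)-\zeta)$ gives
$$t(\zeta)=\zeta+\frac1\pi\int_0^\infty\frac{\zeta\,j(y)}{\zeta^2+y^2}\,dy\qquad(\xi>0).$$
Inserting (5.4) yields $(-1)^ka_k=\frac1\pi\int_0^\infty y^{2k}j(y)\,dy>0$, and also the stated form of the remainder. This completes the proof of Theorem 1. ∎

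## 6. Proof of Theorem 2

Let $Y=\operatorname{Im}W_0^{-1}$ on $D_0$, and $Y=0$ elsewhere. By Section 4, $Y$ is continuous on $\mathbb C$, tends to $0$ uniformly as $v\to-\infty$, and satisfies $Y=\max(v,0)/(\pi p)+O(1)$.

Put $u_*=\pi p\gamma$. By (4.3), $Y_u=\operatorname{Im}E(q)/(\pi p)$. Hence (4.4) shows that, in $D_0$,
$$Y_u=0\ \text{ for }u=u_*,\qquad Y_u<0\ \text{ for }u_*<u<\pi .\tag{6.1}$$
Define
$$\widetilde Y(u+iv)=Y\big(\max(|u|,u_*)+iv\big),\qquad V=\widetilde Y\circ W .$$
By (Z2), $0\le V(z)\le\operatorname{Im}z+C$. By (3.4), $V(iy)\sim y$ as $y\to\infty$. By construction,
$$V(t(\zeta))=\operatorname{Im}\zeta\qquad(\zeta\in\Omega).\tag{6.2}$$

*The case $p<2$.* Here $0<u_*<\pi$. By (6.1), $Y_{vv}=-Y_{uu}\ge0$ on $D_0\cap\{u=u_*\}$. Thus, on the open set where it is positive, $\widetilde Y$ is $C^1$ and piecewise smooth, with $\Delta\widetilde Y\ge0$. Being continuous and nonnegative, $\widetilde Y$ is subharmonic in $\mathbb C$.

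Moreover, $\widetilde Y$ vanishes off $D$, because moving a point of $K_n$ horizontally toward the axis of $K_n$ keeps it in $K_n$. Hence $V\to0$ at every real point. The maximum principle gives $V(z)\le\operatorname{Im}z$. By (6.2), $\operatorname{Im}(t(\zeta)-\zeta)\ge0$ in $\Omega$.

*The case $p>2$.* Here $u_*<0$, and $K_n\subset\{u<0\}$ for $n<0$. So $D$ and $D_0$ coincide in $\{u\ge0\}$. The function $\widetilde Y$ is harmonic in $D\setminus i\mathbb R$, and (6.1) shows that it is superharmonic across $i\mathbb R$.

For $0<\varepsilon<1$, put $V_\varepsilon=V-(1-\varepsilon)\operatorname{Im}z$. In each of the two quadrants of $\mathbb H$, this function is harmonic, is at least $-|z|$, and is bounded below on the boundary. By the Phragmén–Lindelöf theorem, it is bounded below in $\mathbb H$.

The function $V_\varepsilon$ is also superharmonic in $\mathbb H$, with $\liminf V_\varepsilon\ge0$ on $\mathbb R$. Hence $V_\varepsilon\ge0$. Letting $\varepsilon\to0$ and using (6.2), we get $\operatorname{Im}(t(\zeta)-\zeta)\le0$ in $\Omega$.

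*Conclusion.* If $t(\zeta)-\zeta$ were constant, it would vanish by (5.2). Then $W=W_0$ and $D=D_0$, which is false for $p\ne2$. Hopf's boundary lemma therefore gives $t'>1$ on $(\gamma,\infty)$ if $p<2$, and $t'<1$ there if $p>2$.

The gap inequalities now follow from Lemma 7. They show that $\tau_n-n$ is strictly monotone. This sequence starts at $0$ and tends to $\gamma$, which gives the last assertion. ∎

## 7. Proof of Theorem 3

**Lemma 10.** *For every $n\ge1$, $\displaystyle\int_{I_n}\frac{\operatorname{Re}m(x)}{x^2}\,dx>0$.*

*Proof.* Let $\theta=\arg Z$, a harmonic function in $D$. By (Z1), $\theta=\pi/2$ on $i\mathbb R$, and $0<\theta<\pi/2$ for $u>0$. Also $\theta\to0$ on $\partial D\cap\{u>0\}$. This follows from (Z3) and the fact that $W$ is infinite at $0$.

Let $w^*=2u_n-\bar w$. This reflection preserves $D_0$. Hence
$$d(w)=\theta(w)-\theta(w^*)$$
is a bounded harmonic function on the connected set $D_0\cap\{0<u<u_n\}$. Its boundary behaviour is as follows.

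* On $D_0\cap\{u=u_n\}$, we have $d=0$.
* On $D_0\cap\{u=0\}$, we have $d>0$.
* At boundary points in $\partial D_0$, we have $w^*\in\partial D_0\cap\{u\ge u_n\}\subset\partial D$. So $\theta(w^*)\to0$ and $\liminf d\ge0$.

Thus $d>0$ in the interior. Both $\theta(w)$ and $\theta(w^*)$ vanish on the left half of the analytic arc $\Gamma_n$. Hopf's lemma gives $|\nabla\theta(w)|>|\nabla\theta(w^*)|$ there.

Parametrize $I_n$ by the variable $s$ of (3.3). It ranges over a symmetric interval, and $w\mapsto w^*$ corresponds to $s\mapsto-s$. Put $g(s)=\operatorname{Im}m(x)/x$. Then
$$|\nabla\theta(W(x))|=\frac1{x|W'(x)|}=\frac{|m(x)|}x=g(s)\sqrt{1+s^2}.$$
Hence $g(-s)>g(s)$ for $s>0$. Finally, $\operatorname{Re}m=-s\operatorname{Im}m$ and $dx=\operatorname{Im}m\,ds$, so
$$\int_{I_n}\frac{\operatorname{Re}m}{x^2}\,dx=-\int s\,g(s)^2\,ds>0 .\qquad∎$$

**Lemma 11.** *We have $|\varphi_p(x)|^p=O(x^{-2})$, and*
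$$1+\int_{\mathbb R}\rho\log|\varphi_p|^p\,dx=2p\sum_{n\ge1}n\int_{I_n}\frac{\operatorname{Re}m}{x^2}\,dx>0 .$$

*Proof.* Differentiating $W\circ t=W_0$ gives
$$m(t(\xi))=\frac i{\pi p}\,t'(\xi)E(q).$$
By (5.2), $t'(\xi)\to1$ as $\xi\to\infty$. So $m$ is bounded on $\mathbb R$, and (2.2) gives the first assertion.

A holomorphic function with positive imaginary part belongs to the Smirnov class. Hence $m$ is bounded in $\mathbb H$. By (3.2) and (3.4), $m\to i/(\pi p)$ nontangentially.

Let $N(x)$ count the zeros in $(0,x]$. Then $N(x)-x=O(\min(x,1))$ by Theorem 1(a). The product $\varphi_p(z)=\prod(1-z^2/\tau_n^2)$ gives
$$\log\varphi_p(z)+i\pi z=-\int_0^\infty\frac{2z^2\,(N(x)-x)}{x(x^2-z^2)}\,dx=O\Big(\log\frac X{\sin\psi}\Big)$$
for $z=Xe^{i\psi}$ with $X\ge2$ and $0<\psi<\pi$.

Consider $f(z)=p\,m(z)\log\varphi_p(z)/z^2$. It is holomorphic in $\mathbb H$, bounded near $0$, and has at most logarithmic singularities at the zeros. By dominated convergence, its integral over the counterclockwise semicircle of radius $X$ tends to
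$$i\pi\cdot\frac i{\pi p}\cdot(-i\pi p)=i\pi .$$
Cauchy's theorem therefore gives $\int_{-X}^X\operatorname{Im}f\,dx\to-\pi$.

The function $\operatorname{Im}f$ is even on $\mathbb R$, and on $I_n$ it equals
$$\pi\rho\log|\varphi_p|^p-\pi pn\,\frac{\operatorname{Re}m}{x^2}.$$
Letting $X\to\infty$ through the zeros proves the identity. Positivity follows from Lemma 10. ∎

*Proof of Theorem 3.* Put $F(p)=p/\mathscr C_p$, and fix $p$. By Lemma 11, $\varphi_p\in PW^r$ for all $r>p/2$, and
$$\frac d{dr}\Big(r\int|\varphi_p|^r\Big)\Big|_{r=p}=\frac1{\mathscr C_p}\Big(1+\int\rho\log|\varphi_p|^p\Big)>0 .$$
Consequently,
$$F(r)\le r\int|\varphi_p|^r<F(p)\qquad\text{for all }r<p\text{ sufficiently close to }p .\tag{7.1}$$

The function $F$ is lower semicontinuous. To see this, let $p_j\to p$, and pass to a subsequence along which $F(p_j)$ tends to its lower limit. Since $|\varphi_{p_j}(z)|\le e^{\pi|\operatorname{Im}z|}$, a further subsequence converges locally uniformly to a function $f$ of type at most $\pi$ with $f(0)=1$. Fatou's lemma gives
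$$F(p)\le p\|f\|_p^p\le\liminf F(p_j).$$

Now let $0<p_1<p_2$. The function $F$ attains its minimum on $[p_1,p_2]$. By (7.1), no point of $(p_1,p_2]$ is a minimum point. Hence $F(p_1)<F(p_2)$, that is, $\mathscr C_{p_1}/p_1>\mathscr C_{p_2}/p_2$. ∎
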